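# Composition operators on BV: discontinuous maps, exact constants, and a dimension threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleprlík characterized the homeomorphisms $f$ for which $u\mapsto u\circ f$ preserves $BV$: the push-forward of $|Df|$ must have bounded density. We characterize the Borel maps with this property, assuming neither injectivity nor the absence of jumps. For continuous maps we compute the optimal constant, and show that mere preservation of finite perimeter forces boundedness. We then ask whether the density criterion survives when the jumps are filled in by curves. In the plane it does, as a consequence of the recently announced planar embedding theorem. In every dimension $n\ge3$ it fails, even for measure-preserving involutions.

## 1. Introduction

Throughout, $n\ge2$, the sets $\Omega,\Omega'\subset\mathbb R^n$ are open, and $f:\Omega\to\Omega'$ is a Borel map that is not a.e. constant on any component of $\Omega$. We say that $f$ *acts on BV* if preimages of null sets are null and $u\circ f\in BV(\Omega)$ for every $u\in BV(\Omega')$. In that case $K(f)\in[0,\infty]$ denotes the best constant in
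$$|D(u\circ f)|(\Omega)\le K\,|Du|(\Omega'),\qquad u\in BV(\Omega').$$

### Known results

Kleprlík [K1] proved that a homeomorphism $f$ of $\Omega$ onto $\Omega'$ acts on BV if and only if $f\in BV_{\rm loc}$ and
$$|Df|(f^{-1}(A))\le K_0|A|\qquad\text{for all Borel }A\subset\Omega'. \tag{1}$$
For the least such $K_0$ he obtained $K_0/(16n)\le K(f)\le K_0$. He also showed that (1) is equivalent to a uniform perimeter bound $P(f^{-1}(E),\Omega)\le KP(E,\Omega')$, and he gave versions for maps that are assumed to lie in $BV_{\rm loc}$ and to have no jump part.

Earlier results cover maps with Lipschitz inverse [AFP, Theorem 3.16] and measure-respecting $C^1$ maps [CLR]. Later work treats operators $W^{1,p}\to BV$, again without jumps [K2], and homeomorphisms of Carnot groups [S]. I know of no characterization in dimension $n\geq 2$ that allows jumps.

### General maps

We use the hypothesis

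**(H)** $f(C)\Subset\Omega'$ for every compact $C\subset\Omega$.

Every continuous map satisfies (H). If $\Omega'$ is a bounded Lipschitz domain, (H) is no restriction: regard $f$ as a map into $\mathbb R^n$. This does not affect whether $f$ acts on BV, because $BV(\Omega')$ consists of the restrictions of $BV(\mathbb R^n)$.

For rough targets some hypothesis is needed. For example, let $\Omega$ be a disc, let $\Omega'$ be the disc minus a Koch snowflake curve, and let $f$ be the identity almost everywhere. Then $f$ satisfies (1) but does not act on BV.

For $f\in BV_{\rm loc}$ we write $\tilde f$ for the approximate limit, $J_f$ for the jump set, $f^\pm$ for the traces on $J_f$, and $\tilde Df=D^af+D^cf$ for the diffuse derivative. Let $K_d\in[0,\infty]$ be the least constant such that
$$|\tilde D(\xi\cdot f)|(\tilde f^{-1}(A))\le K_d|A|\qquad\text{for all unit vectors }\xi\text{ and all Borel }A\subset\Omega'.$$
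Let $\mathcal O$ be the class of open sets $E\subset\Omega'$ with $\chi_E\in BV(\Omega')$. For $E\in\mathcal O$ put
$$\operatorname{cut}_f(E)=\mathcal H^{n-1}\{x\in J_f:\ \text{one of }f^\pm(x)\text{ lies in }E\text{ and the other lies outside }\overline E\}.$$
Let $K_j\in[0,\infty]$ be the least constant with $\operatorname{cut}_f(E)\le K_jP(E,\Omega')$ on $\mathcal O$.

**Theorem 1.** *Assume (H). The following are equivalent.*

- *(a) $f$ acts on BV.*
- *(b) For some $K>0$, $|D(u\circ f)|(\Omega)\le K\|u\|_{W^{1,1}}$ for all $u\in C^\infty\cap W^{1,1}(\Omega')$.*
- *(c) $f\in BV_{\rm loc}$, $K_d<\infty$, and for some $K'$ we have $\operatorname{cut}_f(E)\le K'(P(E,\Omega')+|E|)$ for all $E\in\mathcal O$.*

*In that case $|f^{-1}(A)|\le C_nK^{n/(n-1)}|A|$ for all Borel $A$, and*
$$\max\{K_d,K_j\}\le K(f)\le K_d+K_j.$$

### Continuous maps

The next theorem improves [K1] even for homeomorphisms. The constant is exact, and condition (b) assumes no bound of any kind.

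**Theorem 2.** *For continuous $f$ the following are equivalent.*

- *(a) $f$ acts on BV.*
- *(b) $P(f^{-1}(E),\Omega)<\infty$ for every Borel set $E$ with $\chi_E\in BV(\Omega')$.*
- *(c) $|D(u\circ f)|(\Omega)<\infty$ for every $u\in C_0\cap BV(\Omega')$.*
- *(d) $f\in BV_{\rm loc}$ and (1) holds for some $K_0$.*

*In that case*
$$K(f)=\sup_{|\xi|=1}\ \sup_{0<|A|<\infty}\frac{|D(\xi\cdot f)|(f^{-1}(A))}{|A|}.$$

### Does the density criterion survive jumps?

Now let $\Omega'$ be a bounded Lipschitz domain, and fix an open cube $Q\supset\overline{\Omega'}$. For $f\in BV_{\rm loc}$ put $\pi_f=(f^-,f^+)_\#(\mathcal H^{n-1}|_{J_f})$.

A *filling* of $f$ is a $\sigma$-finite measure $\eta$ on Lipschitz curves $\omega:[0,1]\to\overline Q$ whose image under $\omega\mapsto(\omega(0),\omega(1))$ is $\pi_f$. Its traffic intensity, as in [CJS], is
$$\tau_\eta(A)=\int\!\!\int_\omega\chi_A\,ds\,d\eta(\omega).$$
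The natural extension of (1) is:

**(F)** $f\in BV_{\rm loc}$, and there are a filling $\eta$ and a constant $K$ with $|\tilde Df|(\tilde f^{-1}(A))+\tau_\eta(A)\le K|A|$ for all Borel $A\subset\mathbb R^n$.

For $U=(U_1,\dots,U_N)$, let $\|DU\|$ be the least measure dominating all the $|DU_k|$. It equals $\max_k|\nabla U_k|\,dx$ for smooth $U$, and $\|U^+-U^-\|_\infty\mathcal H^{n-1}|_{J_U}$ for piecewise constant $U$. Consider also the condition:

**(Vec)** There is $K$ such that $\|D(U\circ f)\|(\Omega)\le K\|DU\|(Q)$ for all $N$ and all $U\in C^\infty(\mathbb R^n;\mathbb R^N)$.

**Theorem 3.** *Let $\Omega'$ be a bounded Lipschitz domain.*

- *(i) Conditions (F) and (Vec) are equivalent, and they imply that $f$ acts on BV.*
- *(ii) If $n=2$, then $f$ acts on BV if and only if (F) holds.*
- *(iii) If $n\ge3$, there is a measure-preserving involution $f$ of $\Omega'$ such that $u\mapsto u\circ f$ is an automorphism of $BV(\Omega')$, but (F) fails. This map exchanges countably many pairs of balls by translations and fixes all other points.*

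Part (ii) relies on the main theorem of the recent preprint [O]: *every finite connected planar graph with positive edge lengths embeds into $L^1$ with distortion bounded by a universal constant.* Nothing else in this paper depends on [O].

## 2. Proof of Theorem 1

Oscillating test functions were used for this problem in [K1]. The volume estimate adapts an idea from [KM] and [K1], and the reduction to level sets follows Maz'ya [M].

Let $f\in BV_{\rm loc}$ satisfy (H), and write $\tilde Df=M|\tilde Df|$. By (H), $\tilde f$ and $f^\pm$ take values in $\Omega'$, and the chain rule [AFP, Theorem 3.96] applies locally to every $u\in C^1(\Omega')$. It gives
$$|D(u\circ f)|(\Omega)=\mathcal D(u)+\mathcal J(u), \tag{2}$$
where
$$\mathcal D(u)=\int_\Omega|M^T\nabla u(\tilde f)|\,d|\tilde Df|,\qquad \mathcal J(u)=\int_{J_f}|u(f^+)-u(f^-)|\,d\mathcal H^{n-1}.$$

**Lemma 4.** *If $K_d<\infty$, then $\mathcal D(u)\le K_d\|\nabla u\|_1$ for $u\in C^1\cap W^{1,1}(\Omega')$. Conversely, if*
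$$\mathcal D(u)\le K\|\nabla u\|_1+C(\|u\|_1+\|u\|_\infty)\qquad\text{for all }u\in C_c^\infty(\Omega'),$$
*then $K_d\le K$.*

*Proof.* The definition of $K_d$ gives $\int|M^T\zeta(\tilde f)|\,d|\tilde Df|\le K_d\|\zeta\|_1$ for simple Borel vector fields $\zeta$. Since $\tilde f_\#|\tilde Df|\le nK_d\mathcal L^n$, both sides are continuous in $\zeta\in L^1$. This proves the first claim.

For the converse, fix a unit vector $\xi$, a function $0\le\varphi\in C_c^\infty(\Omega')$, and $O\Subset\Omega$. Testing with $u(y)=\lambda^{-1}\varphi(y)\sin(\lambda\xi\cdot y+\theta)$ gives
$$\int_O\varphi(\tilde f)\,|\cos(\lambda\xi\cdot\tilde f+\theta)|\,d|\tilde D(\xi\cdot f)|\le K\int\varphi(y)\,|\cos(\lambda\xi\cdot y+\theta)|\,dy+\frac{C'}{\lambda},$$
with $C'$ independent of $\lambda$ and $\theta$. Average over $\theta\in[0,2\pi]$, let $\lambda\to\infty$, and let $O\uparrow\Omega$. We obtain $\int\varphi(\tilde f)\,d|\tilde D(\xi\cdot f)|\le K\int\varphi$. ∎

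**Lemma 5.** *Let $K,K'\ge0$. The inequality $\mathcal J(u)\le K\|\nabla u\|_1+K'\|u\|_1$ holds on $C^\infty\cap W^{1,1}(\Omega')$ if and only if $\operatorname{cut}_f(E)\le KP(E,\Omega')+K'|E|$ holds on $\mathcal O$.*

*Proof.* Let $E\in\mathcal O$. Approximate $\chi_E$ strictly by smooth functions $u_k$, using a fixed partition of unity and mollification radii tending to zero [AFP, Theorem 3.9]. Then $u_k\to\chi_E$ pointwise off $\partial E$. Fatou's lemma gives $\operatorname{cut}_f(E)\le\liminf\mathcal J(u_k)$, which proves one direction.

Conversely, put $E_t=\{u>t\}$ for $t>0$ and $E_t=\{u<t\}$ for $t<0$. If $t\neq0$ lies strictly between $u(y)$ and $u(z)$, then one of $y,z$ lies in $E_t$ and the other lies outside $\overline{E_t}$. Hence $\mathcal J(u)\le\int\operatorname{cut}_f(E_t)\,dt$. Now use the coarea formula and $\int|E_t|\,dt=\|u\|_1$. ∎

**(a)⇒(b).** Preimages of null sets are null, so composition preserves a.e. convergence. The operator therefore has closed graph and is bounded.

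**(b)⇔(c).** Assume (b). Test with $\varphi(y)y_i$, where $\varphi\in C_c^\infty(\Omega')$ equals $1$ on $f(O)$ and $O\Subset\Omega$. This shows that $f\in BV_{\rm loc}$. Both implications now follow from (2) and the two lemmas. We also get $K_d\le K$.

**(b)⇒(a).** Put $\kappa=K^{n/(n-1)}$. Fix a ball $B\Subset\Omega$ and a point $y\in\Omega'$. For small $s$, choose a smooth $u$ equal to $1$ on $B(y,s)$ and $0$ outside $B(y,2s)$, with $\|u\|_{W^{1,1}}\le C_ns^{n-1}$. The Sobolev–Poincaré inequality for $u\circ f$ on $B$ gives
$$\min\bigl\{|B\cap f^{-1}(B(y,s))|,\ |B\setminus f^{-1}(B(y,2s))|\bigr\}\le C_n\kappa s^n. \tag{3}$$
Letting $s\to0$, we see that $f^{-1}(y)$ has zero or full measure in each such ball. Since $f$ is not a.e. constant on any component, $|f^{-1}(y)|=0$.

For small $s$, the minimum in (3) is therefore its first entry. So $f_\#(\mathcal L^n|_B)$ has upper density at most $C_n\kappa$ at every point of $\Omega'$. Hence
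$$|B\cap f^{-1}(A)|\le C_n\kappa|A|\qquad\text{for all Borel }A. \tag{4}$$

Let $f$ be approximately differentiable at $x$, and let $a>|\nabla f(x)|$. For small $r$, at least half of $B(x,r)$ is mapped into $B(\tilde f(x),ar)$. By (4), $1\le C_n\kappa a^n$. Thus $|\nabla f|\ge c_nK^{-1/(n-1)}$ a.e., and
$$c_nK^{-1/(n-1)}|f^{-1}(A)|\le|\tilde Df|(\tilde f^{-1}(A))\le nK|A|.$$
This is the stated volume estimate. In particular, composition is bounded on $L^1$. Strict approximation and lower semicontinuity extend (b) to all of $BV(\Omega')$, which proves (a).

The same approximation shows that $K(f)$ can be computed on smooth functions. The bounds on $K(f)$ then follow from (2), Lemma 4, and Lemma 5 with $K'=0$. ∎

## 3. Proof of Theorem 2

For continuous $f\in BV_{\rm loc}$ we have $J_f=\emptyset$, and the least $K_0$ in (1) satisfies $K_d\le K_0\le nK_d$. So Theorem 1 gives (a)⇔(d) and $K(f)=K_d$. Clearly (a) implies (b) and (c).

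**(c)⇒(d).** As before, $f\in BV_{\rm loc}$. The seminorm $u\mapsto|D(u\circ f)|(\Omega)$ is finite and lower semicontinuous on the Banach space $C_0\cap BV(\Omega')$, so it is bounded. Apply Lemma 4.

**(b)⇒(d).** Let $\mu=f_\#(e^{-|x|}dx)$, a finite measure, and put
$$\|E\|=\mu(E)+|E|+P(E,\Omega').$$
Consider the Borel sets with $\|E\|<\infty$, modulo $(\mu+\mathcal L^n)$-null sets. They form a group under symmetric difference. The metric $\|E\triangle E'\|$ is complete, by lower semicontinuity of perimeter.

On this group, $E\mapsto P(f^{-1}(E),\Omega)$ is finite, subadditive and lower semicontinuous. By Baire's theorem it is bounded on some ball. By subadditivity there are $\delta,L>0$ such that
$$\|E\|\le\delta\quad\Longrightarrow\quad P(f^{-1}(E),\Omega)\le L. \tag{5}$$

Let $Y$ be the finite set of atoms of $\mu$ of mass at least $\delta/4$. Fix $y\in\Omega'$. Every sufficiently small open axis-parallel cube $I$ centred at $y$ satisfies
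$$\mu(I\setminus Y)+|I|+2P(I)\le\delta/2.$$
Fix a coordinate $i$, put $\lambda=\delta/(2|I|)$, and for $0<\theta<1$ let
$$E_\theta=\{z\in I\setminus Y:\ \lambda z_i-\theta\in(0,1)+2\mathbb Z\}.$$
Counting the hyperplanes $\lambda z_i\in\theta+\mathbb Z$ that meet $I$ gives $P(E_\theta)\le2P(I)+\lambda|I|$. Hence $\|E_\theta\|\le\delta$.

The set $O=f^{-1}(I\setminus Y)$ is open. The level sets $\{\lambda f_i=\theta+k\}$, $k\in\mathbb Z$, are disjoint and relatively closed, and only finitely many meet $O$. By locality of perimeter and (5),
$$\sum_kP(\{\lambda f_i>\theta+k\},O)=P(f^{-1}(E_\theta),O)\le L.$$
For all but finitely many $\theta$ these level sets miss $f^{-1}(Y)$, so on the left we may replace $O$ by $f^{-1}(I)$. Integrating in $\theta$ and using the coarea formula, we obtain
$$|Df_i|(f^{-1}(I))\le L/\lambda=(2L/\delta)|I|.$$
Thus $f\in BV_{\rm loc}$, and $f_\#|Df_i|$ has upper density at most $2L/\delta$ everywhere. This proves (1). ∎

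## 4. Proof of Theorem 3(i) and (ii)

**(F)⇒(Vec).** Let $\rho=\max_k|\nabla U_k|$. Every Lipschitz curve satisfies $\|U(\omega(1))-U(\omega(0))\|_\infty\le\int_\omega\rho\,ds$. The chain rule therefore gives
$$\|D(U\circ f)\|(\Omega)\le\int\rho\,d\bigl(\tilde f_\#|\tilde Df|+\tau_\eta\bigr)\le K\int_Q\rho .$$

The case $N=1$ of (Vec) is equivalent to $f$ acting on BV. One direction is Theorem 1 with target $\mathbb R^n$. For the other, apply the boundedness of the operator to $u$ minus its mean over $Q$, and use the Poincaré inequality on $Q$.

It remains to deduce (F) in two cases: when (Vec) holds, and when $n=2$ and (Vec) holds for $N=1$. In both cases Theorem 1 bounds the diffuse term in (F). With $\pi=\pi_f$, the chain rule also gives
$$\int\|U(y)-U(z)\|_\infty\,d\pi(y,z)\le K\|DU\|(Q), \tag{6}$$
for all $N$ in the first case and for $N=1$ in the second. We discretize and use the link between flows and embeddings from [LLR].

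**Discretization.** Write $\pi=\sum_k\pi_k$ with each $\pi_k$ finite. For small $h$, cut $Q$ into a grid of boxes with sides in $[h,2h]$, using hyperplanes that are null for both marginals of $\pi$. Let $G_h$ be the grid graph joining the centres of adjacent boxes. Let $[y]$ be the centre of the box containing $y$.

Given a map $\Phi$ on the vertices, extend $\Phi([\,\cdot\,])$ to $\mathbb R^n$ by prolonging the outer boxes, and mollify. By (6) and Fatou's lemma,
$$\int\|\Phi([y])-\Phi([z])\|_\infty\,d\pi\le K(2h)^{n-1}\sum_{\text{edges }ab}\|\Phi(a)-\Phi(b)\|_\infty. \tag{7}$$

Let $w$ be positive edge lengths, with path metric $d_w$. We claim that
$$\int d_w([y],[z])\,d\pi\le K_1(2h)^{n-1}\sum_ew(e), \tag{8}$$
with $K_1$ independent of $h$ and $w$. In the first case, apply (7) to the isometric embedding $\Phi(a)=(d_w(a,b))_b$. In the second case $G_h$ is planar. By [O] there is a map $\Phi$ into $L^1$ with $d_w(a,b)\le\|\Phi(a)-\Phi(b)\|_1\le Cd_w(a,b)$. Apply the scalar case of (7) at each point of the underlying measure space and integrate.

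By linear programming duality, (8) is exactly the feasibility condition for a multicommodity flow. So to each pair of vertices we can assign a probability distribution on paths joining them, such that the demands $([y],[z])_\#\pi$ load each edge by at most $K_1(2h)^{n-1}$.

**Passage to the limit.** Parametrize these paths with constant speed, and let $\eta_k^h$ be the measure on paths that routes $\pi_k$. Each box has volume at least $h^n$ and contains edge length at most $2nh$. Hence $\sum_k\tau_{\eta_k^h}$ gives each box at most $n2^nK_1$ times its volume.

In particular, $\int\operatorname{Lip}(\omega)\,d\eta_k^h$ is bounded in $h$. By the Arzelà–Ascoli and Prokhorov theorems, there is a sequence $h\to0$ along which $\eta^h_k\to\eta_k$ narrowly on $C([0,1];\overline Q)$ for every $k$. Each $\eta_k$ is concentrated on Lipschitz curves and has endpoint distribution $\pi_k$. So $\eta=\sum_k\eta_k$ is a filling.

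For continuous $\rho>0$, the weighted length $\int_\omega\rho\,ds$ is lower semicontinuous in $\omega$. Therefore $\int\rho\,d\tau_\eta\le n2^nK_1\int_Q\rho$, which proves (F). ∎

## 5. Proof of Theorem 3(iii)

A *swap system* is a finite family of pairs $(B_i,B_i+e_i)$ of closed balls, with all the balls pairwise disjoint. Put
$$\mathcal S(U)=\sum_i\int_{\partial B_i}\|U(y+e_i)-U(y)\|_\infty\,d\mathcal H^{n-1}(y).$$

**Proposition 6.** *Let $n\ge3$, let $O\subset\mathbb R^n$ be open and nonempty, and let $\Lambda\ge1$. There are a swap system in $O$, an integer $N$, and a nonzero $U\in C_c^\infty(O;\mathbb R^N)$ such that*
$$\mathcal S(u)\le C_n\int_O|\nabla u|\quad\text{for all scalar }u\in C^1(O),\qquad \mathcal S(U)\ge c_n\Lambda\,\|DU\|(O).$$

We use the theorem of Cheeger and Kleiner [CK] that the integer Heisenberg group, with any word metric, has no bi-Lipschitz embedding into $L^1$. Equivalently, its finite subsets have unbounded $L^1$-distortion.

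The idea is to split a flat interface into a thin foam whose cells are arranged like this group. Flattening the foam by a factor $t$ makes its excess area $O(t^2)$, while the Poincaré constants of its cells are only $O(1/t)$. This leaves room to repeat the construction $q$ times, with $1/t\ll q\ll1/t^2$. The iteration is a geometric analogue of the recursive edge substitution in [LR].

### Step 1. Tiles

Let $\Gamma=\mathbb Z^3$ with the Heisenberg product
$$(j,k,l)(j',k',l')=(j+j',\,k+k',\,l+l'+jk').$$
Call the first coordinate $j(\gamma)$ the *level* of $\gamma$. The group acts on $\mathbb R^{n-1}=\mathbb R\times\mathbb R\times\mathbb R^{n-3}$ by the volume-preserving maps
$$A_{(j,k,l)}(y,z,w)=(y+k,\ z+jy+l,\ w).$$
Put
$$T=\{|z|<\tfrac12,\ |y-z|<\tfrac12,\ \|w\|_\infty<\tfrac12\},\qquad T_\gamma=A_\gamma T.$$
The tiles of any one level are disjoint and cover $\Sigma=\mathbb R^2\times(-\frac12,\frac12)^{n-3}$ up to a null set.

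Let $S$ be the finite set of level-one elements $s$ with $T_s\cap T\ne\emptyset$. If $j(\gamma')=j(\gamma)+1$, then $T_\gamma$ meets $T_{\gamma'}$ exactly when $\gamma'\in\gamma S$.

The set $S$ contains $(1,0,0)$. It also contains $(1,1,1)$, which maps $(-\frac12,-\frac14,0)\in T$ to $(\frac12,\frac14,0)\in T$. The commutator of these two elements generates the centre, and their images generate the quotient $\mathbb Z^2$. So $S$ generates $\Gamma$. Let $d$ be the corresponding word metric, and call the pairs $(\gamma,\gamma s)$, $s\in S$, *edges*.

Fix $\lambda<1$ close to $1$, and put $T'_\gamma=A_\gamma(\lambda T)$. Then $|T'_\gamma\cap T'_{\gamma s}|\ge c_0$ for every edge, where $c_0>0$ depends only on $n$.

### Step 2. A discrete inequality

Choose a finite $F\subset\Gamma$ whose $L^1$-distortion exceeds $\Lambda$. Separate the closed convex cone of $L^1$-pseudometrics on $F$ from the compact box $\{\delta:d\le\delta\le\Lambda d\}$. The positive and negative parts of the separating functional are weights $p,p'\ge0$ on pairs such that
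$$\sum p(\alpha,\beta)|v(\alpha)-v(\beta)|\le\sum p'(\alpha,\beta)|v(\alpha)-v(\beta)|$$
for all real functions $v$, while $\sum pd>\Lambda\sum p'd$. These conditions force $\sum p'd>0$, and we normalize so that $\sum p'd=1$.

Replace each pair on the right by a geodesic. The right side is then at most a convex combination of terms $|v(\gamma s)-v(\gamma)|$. Next put
$$W=\{|j|,|k|\le R,\ |l|\le R^2\},\qquad V=\{|j|,|k|\le2R,\ |l|\le2R^2\}.$$
For any fixed finite $F'\subset\Gamma$, we have $WF'\subset V$ once the integer $R$ is large. Sum the left translates of our inequality by the elements of $W$. Each edge receives total weight at most $1$. We obtain finitely many pairs $\alpha_i,\beta_i\in WF$ and weights $p_i>0$ with
$$\sum_ip_i|v(\alpha_i)-v(\beta_i)|\le\sum_{\text{edges in }V}|v(\gamma s)-v(\gamma)|\qquad\text{for all }v:V\to\mathbb R. \tag{9}$$

Define
$$\psi(\gamma)=\bigl((\operatorname{diam}F-d(\gamma,\xi))_+\bigr)_{\xi\in WF}.$$
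This map is $1$-Lipschitz for $\|\cdot\|_\infty$ and is isometric on each $\gamma F$ with $\gamma\in W$. For large $R$ it vanishes outside $V$. Fix such an $R\ge2$. Since $|W|\ge R^4$,
$$\sum_ip_i\|\psi(\alpha_i)-\psi(\beta_i)\|_\infty\ge\Lambda R^4. \tag{10}$$

### Step 3. The foam

The tiles $T_\gamma$, $\gamma\in V$, are compactly contained in
$$\Pi=(-4R,4R)\times(-4R^2,4R^2)\times(-1,1)^{n-3}.$$
Put $L=4R+2$, so that $L|\Pi|\le C_nR^4$. Let $\phi_\gamma=\operatorname{dist}(\cdot,\mathbb R^{n-1}\setminus T_\gamma)$. Define $L$ piecewise affine functions
$$h_j=\sum_{\gamma\in V,\ j(\gamma)\le j}\phi_\gamma,\qquad -2R-1\le j\le2R.$$
They increase with $j$, and $h_{-2R-1}=0$. For $\gamma\in V$ of level $j$, the *cell* of $\gamma$ is
$$\{(x',x_n):\ x'\in T_\gamma,\ h_{j-1}(x')<x_n<h_j(x')\}.$$
Define $G=(g,\Psi)$ almost everywhere on $\mathbb R^n$ by
$$G=\begin{cases}(0,0)&\text{if }x_n<0,\\ L^{-1}\bigl(j(\gamma)+2R+1,\ \psi(\gamma)\bigr)&\text{on the cell of }\gamma,\\ (1,0)&\text{if }x_n>h_{2R}(x').\end{cases}$$
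This map is *polyhedral*, meaning constant on each piece of a finite partition into polyhedra. It is locally constant off the graphs of the $h_j$.

For a.e. $x'\in\Sigma$, let $T_{\gamma_j}$ be the tile of level $j$ containing $x'$. Since $\psi=0$ outside $V$,
$$G(x',x_n)=\frac1L\sum_{j=-2R-1}^{2R}\bigl(1,\ \psi(\gamma_{j+1})-\psi(\gamma_j)\bigr)\,\chi_{\{x_n>h_j(x')\}}.$$
Each $(\gamma_j,\gamma_{j+1})$ is an edge. So the $\ell_\infty$-norm of a jump of $G$ is $1/L$ times the number of graphs through the point. This also holds for $x'\notin\Sigma$, where all $h_j$ vanish.

Let $\delta_t(x',x_n)=(x',tx_n)$, $G^t=(g^t,\Psi^t)=G\circ\delta_t^{-1}$, and $Z=\Pi\times(-1,1)$. Take
$$t=m^{-2},\qquad q=m^3,$$
with $m$ a large integer. Below, $C$ may depend on Steps 1 and 2 but not on $m$.

For large $m$, $G^t$ equals $(\chi_{\{x_n>0\}},0)$ outside a compact subset of $Z$. Moreover,
$$|\Pi|\le\|DG^t\|(Z)=\frac1L\sum_j\int_\Pi\sqrt{1+t^2|\nabla h_j|^2}\le(1+Ct^2)|\Pi|\le\Bigl(1+\frac1q\Bigr)|\Pi|. \tag{11}$$

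### Step 4. Swaps in one foam

For $\gamma\in V$ of level $j$, the map
$$\Theta_\gamma(x',\sigma)=(x',\ h_{j-1}(x')+\sigma\phi_\gamma(x'))$$
is bi-Lipschitz on the convex set $T'_\gamma\times(\frac13,\frac23)$. Its image $X_\gamma$ is compactly contained in the cell of $\gamma$. Call the compact set $X=\delta_t(\bigcup_\gamma\overline{X_\gamma})$ the *core*.

Let $u\in C^1(Z)$ be scalar, put $\hat u=u\circ\delta_t$, and let $v(\gamma)$ be the mean of $\hat u$ on $X_\gamma$. The Poincaré inequality on each $X_\gamma$ gives
$$\sum_\gamma\int_{X_\gamma}|\hat u-v(\gamma)|\le C\sum_\gamma\int_{X_\gamma}|\nabla\hat u|\le\frac Ct\int_X|\nabla u|. \tag{12}$$

For an edge $(\gamma,\gamma s)$ in $V$ and $x'\in T'_\gamma\cap T'_{\gamma s}$, compare the values of $\hat u$ at $\Theta_\gamma(x',\sigma)$ and $\Theta_{\gamma s}(x',\sigma)$ along the vertical segment joining them. For fixed $(x',\sigma)$, the segments belonging to different edges do not overlap. Integrate in $x'$ and average in $\sigma$. Since $\int|\partial_nu|$ is invariant under vertical rescaling, (9) and (12) give
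$$c_0\sum_ip_i|v(\alpha_i)-v(\beta_i)|\le\int_Z|\partial_nu|+\frac Ct\int_X|\nabla u|. \tag{13}$$

Independently of $m$, fix pairwise disjoint, congruent, axis-parallel cubes $I_i\subset X_{\alpha_i}$ and $I_i'\subset X_{\beta_i}$. Since $1/t$ is an integer, each box $\delta_tI_i$ can be divided into $M$ congruent cubes, with $M$ arbitrarily large.

At the centre of each small cube place a ball of surface area $c_0p_i/(qM)$. The radii are of order $M^{-1/(n-1)}$ and the cube sides are of order $M^{-1/n}$, so the balls fit for large $M$. Pair each ball with its translate in $\delta_tI_i'$. This defines a swap system in $X$, whose functional we call $\mathcal S_0$. By (10),
$$\mathcal S_0(\Psi^t)=\frac{c_0}{qL}\sum_ip_i\|\psi(\alpha_i)-\psi(\beta_i)\|_\infty\ge\frac{c_n\Lambda}{q}|\Pi|. \tag{14}$$

Let $B$ be one of the balls, of radius $r$, and let $\Delta$ be its cube. Write $u_\Delta$ for the mean of $u$ on $\Delta$. The trace, Hölder and Sobolev–Poincaré inequalities give
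$$\int_{\partial B}|u-u_\Delta|\le C_n\Bigl(\int_B|\nabla u|+\frac1r\int_B|u-u_\Delta|\Bigr)\le C_n\int_\Delta|\nabla u|.$$
Summing over the balls in $\delta_tI_i$, we get
$$\sum_B\int_{\partial B}|u-v(\alpha_i)|\le C_n\int_{\delta_tI_i}|\nabla u|+\frac{c_0p_i}{q|I_i|}\int_{I_i}|\hat u-v(\alpha_i)|.$$
The same holds for $I_i'$ and $\beta_i$. The boxes are disjoint, so the triangle inequality, (12) and (13) yield
$$\mathcal S_0(u)\le\frac1q\int_Z|\nabla u|+\Bigl(C_n+\frac C{qt}\Bigr)\int_X|\nabla u|.$$
Since $qt=m$, we may now fix $m$ so large that
$$\mathcal S_0(u)\le\frac1q\int_Z|\nabla u|+(C_n+1)\int_X|\nabla u|. \tag{15}$$

### Step 5. Iteration

We construct polyhedral maps $U^0,\dots,U^q$ with compact support in $O$. Each is locally constant near all the cores inserted so far. Write $\mathcal E_k=\|DU^k\|(O)$, and let $U^0$ be the indicator of a cube compactly contained in $O$.

Up to an $\mathcal H^{n-1}$-null set, the jump set of $U^k$ is a finite union of relatively open flat faces, with constant values on each side. Pack these faces with small copies of $\Pi$. This gives finitely many similar copies $Z_\iota$ of $Z$ such that:

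- their closures are disjoint, lie in $O$, and avoid all earlier cores;
- $U^k$ takes constant values $a_\iota$ and $b_\iota$ on the lower and upper halves of $Z_\iota$;
- $\sum_\iota\|DU^k\|(Z_\iota)\ge\mathcal E_k/2$.

Put $U^{k+1}=(U^k,0)$ outside these copies. In the coordinates of $Z_\iota$, put
$$U^{k+1}=\bigl(a_\iota+g^t\,(b_\iota-a_\iota),\ \|b_\iota-a_\iota\|_\infty\Psi^t\bigr).$$
Insert into $Z_\iota$ the corresponding copy of the core and of its swap system.

No jump is created on $\partial Z_\iota$. Inside $Z_\iota$, the jump norms are $\|b_\iota-a_\iota\|_\infty$ times those of $G^t$. By (11), $\mathcal E_k\le\mathcal E_{k+1}\le(1+1/q)\mathcal E_k$, and so $\mathcal E_q\le3\mathcal E_0$.

Let $\mathcal S$ be the functional of the union of all the inserted swap systems. All terms in (14) and (15) scale like length to the power $n-1$, so these estimates apply to every copy. There are $q$ generations. The sets $Z_\iota$ are disjoint within each generation, and the cores are disjoint across all generations. Hence (15) gives
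$$\mathcal S(u)\le(C_n+2)\int_O|\nabla u|.$$
On an existing core, later generations only append zero coordinates. Hence (14) gives
$$\mathcal S(U^q)\ge\sum_{k=0}^{q-1}\frac{c_n\Lambda}{q}\cdot\frac{\mathcal E_k}{2}\ge\frac{c_n\Lambda}{6}\,\mathcal E_q .$$
Let $U$ be a sufficiently fine mollification of $U^q$. It agrees with $U^q$ on the cores, and $\|DU\|(O)\le\mathcal E_q$. This proves Proposition 6. ∎

### The involution

Choose disjoint open balls $O_1,O_2,\dots$ inside a compact subset of $\Omega'$. Apply Proposition 6 in $O_k$ with $\Lambda=k$, obtaining $\mathcal S_k$ and $U^{(k)}$. Let $f$ exchange all the paired balls by translation and fix every other point. Then $f$ is a measure-preserving involution satisfying (H).

Let $f_l$ perform only the exchanges in $O_1,\dots,O_l$. For $u\in C^\infty\cap W^{1,1}(\Omega')$,
$$|D(u\circ f_l)|(\Omega')=\int_{\Omega'}|\nabla u|+2\sum_{k\le l}\mathcal S_k(u)\le(1+2C_n)\int_{\Omega'}|\nabla u|.$$
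Since $u\circ f_l\to u\circ f$ in $L^1$, the same bound holds for $f$. By Theorem 1, $f$ acts on BV, and its composition operator is its own inverse.

On the other hand, for every $k$,
$$\|D(U^{(k)}\circ f)\|(\Omega')\ge\mathcal S_k(U^{(k)})\ge c_nk\,\|DU^{(k)}\|(Q).$$
So (Vec) fails, and by part (i) so does (F). ∎

**Corollary 7.** *For each $n\ge3$, the multicommodity flow–cut gap of finite $n$-dimensional grids is unbounded, even when all edge capacities are equal.*

*Proof.* For the involution above, the scalar case of (7) gives the cut condition on $G_h$ with all capacities equal to $K(2h)^{n-1}$. A bounded gap would provide the flows used in Section 4, and hence (F), a contradiction. ∎
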